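\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}

\newcommand{\w}{\wedge}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\HZ}{\mathrm{H}\mathbb{Z}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\KMW}{\mathrm{K}^{\mathrm{MW}}}
\newcommand{\KM}{\mathrm{K}^{\mathrm{M}}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Sn}{\mathrm{Sn}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\spn}{\operatorname{span}}
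\newcommand{\Spec}{\operatorname{Spec}}

\title{Vector fields on affine quadrics beyond the Radon--Hurwitz bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a smooth affine quadric $q=1$ in $N=2^\nu b$ variables, with $\nu\geqslant 1$ and $b\geqslant 3$ odd, over a field of characteristic zero. Suppose that the field has a quadratically closed subfield and that $q$ has a four-dimensional subform of trivial discriminant. We prove that the maximal number of independent algebraic vector fields on the quadric is either $N-1$ or exactly $2^\nu-1$, depending on the vanishing of an explicit $K_1$-valued zero-cycle. The same holds for forms divisible by a binary form as soon as $-1$ is a square. This solves the vector fields problem of Ananyevskiy and Fasel for these quadrics. The answer is exponentially larger than the one for real spheres.
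\end{abstract}
\maketitle

\section{Introduction}

Let $N=2^\nu b$ with $b$ odd. The Hurwitz--Radon matrices provide $\rho(N)-1$ everywhere independent vector fields on the sphere $S^{N-1}$, and Adams~\cite{Adams} proved that there are no more. This number is at most $2\nu+1$. An earlier and much weaker upper bound, namely $2^\nu-1$, is due to Steenrod and Whitehead~\cite{SW}.

The algebraic counterpart of a sphere is the affine quadric $X=\{q=1\}$ of a regular quadratic form $q=\langle a_1,\ldots,a_N\rangle$ over a field $k$. Write $\spn(X)$ for the maximal rank of a trivial direct summand of the tangent bundle $T_X$. Ananyevskiy and Levine~\cite{AL} studied when $\spn(X)\geqslant 1$. Ananyevskiy and Fasel~\cite{AF} posed the \emph{vector fields problem}: describe $\spn(X)$ in terms of invariants of $q$. They solved it for $N\leqslant 4$ and showed that for odd $N$ the span is $0$ or $N-1$. For even $N$ they gave necessary conditions and sufficient conditions for $T_X$ to be trivial, and left the determination of the span open.

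We solve the problem for a large class of forms of even dimension. The main point is an existence theorem, which shows that for these forms the Steenrod--Whitehead number is attained. From now on $k$ has characteristic zero and $N\geqslant 6$ is even.

\begin{thm}[Propositions~\ref{prop:bc} and~\ref{prop:a}]\label{thm:lower}
Let $d\geqslant 2$ be a power of two which is a proper divisor of $N$. Suppose that there is a quadratic field extension $E/k$ satisfying one of the following conditions, where $i_W$ is the Witt index:
\begin{enumerate}
\item[(a)] $k$ has a quadratically closed subfield and $i_W(q_E)\geqslant 2$;
\item[(b)] $-1$ is a square in $k$ and $i_W(q_E)\geqslant d-1$;
\item[(c)] $E$ lies in a cyclic extension of $k$ of degree $d$ and $i_W(q_E)\geqslant d-1$.
\end{enumerate}
Then $\spn(X)\geqslant d-1$.
\end{thm}

\noindent
Only anisotropic forms are of interest, since otherwise $T_X$ is trivial. The condition on $q$ in~(a) does not depend on $d$. It holds as soon as $a_1a_2a_3a_4$ is a square, whatever the other coefficients are, and it holds for every form with first Witt index at least $2$. The condition on $q$ in~(b) holds for every form divisible by a binary form.

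To state the exact answer we use Rost's group $A_0(X,K_1)$ of zero-cycles with coefficients in $K_1$. Let $\xi(q)\in A_0(X,K_1)$ be the class of the unit $x_1$ on the finite subscheme $\{x_2=\ldots=x_N=0\}$ of $X$. Let $\Sn(q)\subset k^\times$ be the subgroup generated by the products of two nonzero values of $q$, and let $Q$ be the projective closure of $X$.

\begin{thm}[Theorem~\ref{thm:exact}]
Let $N=2^\nu b$ with $b\geqslant 3$ odd, and suppose that one of (a), (b), (c) holds for $d=2^\nu$. Then
\[
\spn(X)=\begin{cases} N-1, & \xi(q)=0,\\ 2^\nu-1, & \xi(q)\neq 0.\end{cases}
\]
The second case occurs if $-a_1\notin\Sn(q)$. The converse holds if the norm map $A_0(Q,K_1)\to k^\times$ is injective.
\end{thm}

\begin{cor}[Corollary~\ref{cor:level}]
Under the same assumptions, if $q$ is anisotropic, then the quadric $q=t$ over $k(t)$ has span exactly $2^\nu-1$.
\end{cor}

\noindent
For instance, the quadric $\sum_{j=1}^{24}t_j(x_j^2-2y_j^2)=1$ over $\mathbb{Q}(t_1,\ldots,t_{24})$ has exactly $15$ independent vector fields, while the sphere $S^{47}$ has $8$.

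These results do not settle the vector fields problem for all quadrics. If $N$ is a power of two, we only get the lower bound $N/2-1$. Some assumption on $k$ or $E$ is necessary because of Adams' theorem, but we do not know whether the assumption on $q$ in~(a) can be dropped.

The proofs rely on several known ideas. The reduction to a stable question about stunted projective spaces goes back to James~\cite{James}. Its motivic version rests on the Freudenthal theorem of Asok, Bachmann and Hopkins~\cite{ABH}; compare the work of Gant and Williams~\cite{GW} on universal stably free modules. In cases (b) and (c) we replace the real division algebras by a field extension of degree $d$, after discarding the $E$-varieties by means of Voevodsky's \v{C}ech construction~\cite{V2}. In case (a) we use transfers to factor the obstruction through a spectrum $\one/(2,\tau)$. The element $\tau$ was constructed in~\cite{HKO2}, and the fact that homotopy groups modulo $\tau$ are algebraic is the theme of~\cite{GWX}. The role of $A_0(Q,K_1)$ and of $\Sn(q)$ was found in~\cite{AL,AF}. Our upper bound combines the method of~\cite{SW} with a symmetric square argument in the style of Rost's degree formula.

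Section~\ref{sec:obs} introduces the stable obstruction. Section~\ref{sec:mult} treats cases (b) and (c). In Section~\ref{sec:tau} we construct $\one/(2,\tau)$ and map it to spheres attached to quadratic extensions, and in Section~\ref{sec:a} we deduce case~(a). Section~\ref{sec:exact} contains the upper bound and the computation of the span.

We keep the notation below for the whole text.
\vspace{0.05in}

\begin{tabular}{l|l}
$n$, $V$ & $n=N-1=\dim X$ and $V=\A^N$\\
$d$, $r$ & $d$ is as in Theorem~\ref{thm:lower} and $r=N-d\geqslant N/2$\\
$Q_\infty$ & the projective quadric $\{q=0\}=Q-X$\\
$k_0$ & the quadratic closure of $\mathbb{Q}$ in $\mathbb{C}$\\
$\one$, $S^{p,w}$ & the sphere spectrum and $S^{p-w}\w\Gm^{\w w}$ in $\SH$\\
$[-,-]$, $\pi_{p,w}$ & morphisms in $\SH$, and $[S^{p,w},-]$\\
$Y_+$, $E_+$ & the suspension spectra of a smooth scheme $Y$ and of $\Spec E$\\
$c$-connective & having no homotopy sheaves in degrees $<c$
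\end{tabular}
\vspace{0.05in}

\noindent
We often use that $[\Sigma^{p,w}Y_+,\mathcal{E}]=0$ if $\mathcal{E}$ is $c$-connective and $\dim Y+p-w<c$.

\section{The stable obstruction}\label{sec:obs}

\begin{dfn}
Let $\St_j\subset V^j$ be the variety of linearly independent $j$-tuples of vectors, pointed by $(e_N,\ldots,e_{N-j+1})$. Let $\mathcal{Q}_j$ be the quotient of the trivial bundle $V$ on $\St_j$ by the $j$ tautological sections. Put $S=\Sigma^\infty\St_1\cong S^{2N-1,N}$. The projection to the first vector gives a cofiber sequence
\[
\Sigma^\infty\St_d\xrightarrow{p}S\xrightarrow{\partial}C.
\]
We write $x$ both for the inclusion $X\to\St_1=V-0$ and for the induced morphism $X_+\to S$. The position vector is transversal to $X$, so $x^*\mathcal{Q}_1\cong T_X$.
\end{dfn}

\begin{lem}\label{lem:freud}
For $1\leqslant j\leqslant d$ the stabilization map $[X,\St_j]_{\A^1}\to[X_+,\Sigma^\infty\St_j]$ is surjective, and for $j=1$ it is bijective. The spectrum $C$ is $(r+1)$-connective.
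\end{lem}
\begin{proof}
We use the weak cellular classes $O(S^{p,w})$ of~\cite[\S 3.1]{ABH}, whose members are $(p-w)$-connective. By~\cite[Theorem~1]{ABH}, if $\mathcal{Y}\in O(S^{p,w})$ with $p-w\geqslant 2$ and $w\geqslant 2$, then the fiber of $\mathcal{Y}\to\Omega^{2,1}\Sigma^{2,1}\mathcal{Y}$ lies in $O(S^{a,2w})$ for $a=\min(2p-1,p+2w-1)$.

Put $c=N-j\geqslant 3$. The variety $\St_j$ is an iterated Zariski locally trivial fibration with fibers equivalent to $\A^l-0$, $c+1\leqslant l\leqslant N$. Hence $\St_j\in O(S^{2c+1,c+1})$. Applying the quoted theorem to $\St_j$ and to its $\PP^1$-suspensions, we see that the fiber of $\St_j\to\Omega^\infty\Sigma^\infty\St_j$ is $(2c-1)$-connective. Both spaces are simply connected and $n\leqslant 2c-1$, so obstruction theory gives surjectivity. For $j=1$ we have $n\leqslant 2c-2$, which gives injectivity. Finally, $\Sigma^\infty\St_d$ is $r$-connective, $S$ is $n$-connective and $n\geqslant r+1$.
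\end{proof}

\begin{prop}\label{prop:obs}
If $\partial\circ x=0$ in $[X_+,C]$, then $\spn(X)\geqslant d-1$.
\end{prop}
\begin{proof}
The morphism $x$ lifts to $\Sigma^\infty\St_d$. By Lemma~\ref{lem:freud} there is $g\in[X,\St_d]_{\A^1}$ with $pg=x$ in $[X,\St_1]_{\A^1}$. The bundle $p^*\mathcal{Q}_1$ is an extension of $\mathcal{Q}_d$ by $\Os^{d-1}$, so its classifying map factors through $\mathrm{BGL}_r\to\mathrm{BGL}_n$ up to $\A^1$-homotopy. The same then holds for $T_X$. As $X$ is smooth and affine, $[X,\mathrm{BGL}_l]_{\A^1}$ is the set of isomorphism classes of rank $l$ bundles~\cite{AHW}. Thus $T_X\cong T'\oplus\Os^{d-1}$ for some $T'$.
\end{proof}

\begin{lem}\label{lem:witt}
If $i_W(q)\geqslant j\geqslant 1$, then $[X_+,\mathcal{E}]=0$ for every $(N-j)$-connective spectrum $\mathcal{E}$.
\end{lem}
\begin{proof}
Write $q=\sum_{l=1}^j u_lv_l+q'$. The open subset $\{u\neq 0\}$ of $X$ is an affine bundle over $\A^j-0$. Its suspension spectrum is $\one\vee S^{2j-1,j}$, and $j-1<N-j$. The complement is $\A^j\times X'$ with $X'=\{q'=1\}$, and its normal bundle is trivial of rank $j$. By purity the quotient of $X$ by the open subset is $\Sigma^{2j,j}X'_+$. Either $X'$ is empty or $\dim X'+j=n-j<N-j$.
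\end{proof}

\section{Vector fields from field extensions}\label{sec:mult}

\begin{dfn}\label{dfn:sigma}
For a quadratic field extension $E/k$ let $S_E$ be the cofiber of $E_+\to\one$. Write $S_E^s$ for its $s$-th smash power and $S_E^\infty$ for the colimit of $\one\to S_E\to S_E^2\to\cdots$. We call $\one\to S_E^s$ the unit. Over $E$ the spectrum $S_E$ becomes $S^{1,0}$ and its unit becomes zero. Hence $S_E^\infty$ vanishes over $E$, and there are cofiber sequences
\begin{equation}\label{eq:sigma}
\Sigma^sE_+\to S_E^s\to S_E^{s+1}.
\end{equation}
Recall that $f_\sharp\cong f_*$ for a finite \'etale morphism $f$. In particular, $[Y_+,\mathcal{E}\w E_+]\cong[(Y_E)_+,\mathcal{E}_E]$.
\end{dfn}

\begin{lem}\label{lem:field}
Suppose that there is a commutative $k$-algebra $K$ of dimension $d$ such that $K\otimes L$ is a field for every extension $L/k$ for which $E\otimes L$ is a field. Then the composition $X_+\xrightarrow{\partial x}C\to C\w S_E^\infty$ is zero.
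\end{lem}
\begin{proof}
Identify $k^N$ with $K^{N/d}$ and choose a basis $\kappa_1=1,\kappa_2,\ldots,\kappa_d$ of $K$. Let $W\subset\St_1$ be the open set of vectors $v$ such that $\kappa_1v,\ldots,\kappa_dv$ are independent. The projection $\St_d\to\St_1$ has a section over $W$. So the morphism $(\St_1)_+\to S\to C$ vanishes on $W_+$.

By assumption, the residue field of every point of $\St_1-W$ contains $E$. Stratify $\St_1-W$ by smooth connected varieties. They are normal, hence they are $E$-schemes. By purity $\Sigma^\infty(\St_1/W)$ is a finite extension of Thom spectra over these strata. The projection formula shows that its smash product with $S_E^\infty$ is zero. Thus $W_+\w S_E^\infty\cong(\St_1)_+\w S_E^\infty$, and the composition $(\St_1)_+\to C\to C\w S_E^\infty$ vanishes. It remains to restrict to $X$.
\end{proof}

\begin{prop}\label{prop:bc}
Theorem~\ref{thm:lower} holds in cases (b) and (c).
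\end{prop}
\begin{proof}
Let $E=k(\sqrt a)$. In case (b) take $K=k[t]/(t^d-a)$. Over a field containing $\sqrt{-1}$ the polynomial $t^d-a$ is irreducible unless $a$ is a square. In case (c) take for $K$ the given cyclic extension. A subgroup of $\Z/d$ which surjects onto $\Z/2$ is the whole group. So Lemma~\ref{lem:field} applies in both cases. Since $X_+$ is compact, $\partial x$ dies in $[X_+,C\w S_E^s]$ for some $s$.

By~\eqref{eq:sigma} the kernel of $[X_+,C\w S_E^s]\to[X_+,C\w S_E^{s+1}]$ is a quotient of $[(X_E)_+,\Sigma^sC_E]$. This group vanishes for all $s\geqslant 0$ by Lemma~\ref{lem:witt}, because $i_W(q_E)\geqslant d-1$ and $C$ is $(N-d+1)$-connective. Hence $\partial x=0$, and Proposition~\ref{prop:obs} applies.
\end{proof}

\section{Transfers and the element $\tau$}\label{sec:tau}

Fix a primitive eighth root of unity $\zeta\in k_0$ and put $i=\zeta^2$. Since $k_0$ is quadratically closed, Morel's theorem~\cite{Morel} gives $\pi_{0,0}\one=\GW(k_0)=\Z$ and $\pi_{-1,-1}\one=\KMW_1(k_0)=k_0^\times$ over $k_0$.

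\begin{lem}\label{lem:tau}
There is an element $\tau\in\pi_{0,-1}(\one/4)$ over $k_0$ with the following properties.
\begin{enumerate}
\item Its Bockstein in $\pi_{-1,-1}\one=k_0^\times$ equals $i$.
\item For every field $k\supset k_0$ and every quadratic extension $E/k$, its image in $\pi_{0,-1}(S_E^2\w\one/4)$ is zero.
\end{enumerate}
\end{lem}
\begin{proof}
Put $B=\Spec k_0[t^{\pm1}]$ and $B'=\Spec k_0[s^{\pm1}]$. Let $f\colon B'\to B$ be the double cover $t=s^2$, and let $\gamma$ be its involution. We work in $\SH(B)$ and define $S_{B'}$ as in Definition~\ref{dfn:sigma}. The fiber $F$ of the unit $\one\to S_{B'}^2$ is the pushout of
\[
B'_+\leftarrow(B'\times_BB')_+\to B'_+.
\]
Since $B'\times_BB'=B'\sqcup B'$, this is the homotopy coequalizer of $\mathrm{id}$ and $\gamma$. So $B'_+\to\one$ factors through a morphism $\iota\colon B'_+\to F$ with $\iota\gamma=\iota$.

We have $\pi_{-1,-1}(\one_B)=\KMW_1(k_0)\oplus\GW(k_0)\cdot[t]$, and the Hurewicz map identifies this group with $H^{1,1}(B,\Z)=\Os(B)^\times$. In the same way $\pi_{-1,-1}(B'_+)\cong\pi_{-1,-1}(\one_{B'})=\Os(B')^\times$, with the natural action of $\gamma$. The morphism $B'_+\to\one$ induces the transfer $\Os(B')^\times\to\Os(B)^\times$. By base change its composition with the injection $f^*$ is $y\mapsto y\cdot\gamma(y)$. Hence the transfer is the norm.

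Put $z=\iota(\zeta)\in\pi_{-1,-1}F$. Its image in $\Os(B)^\times$ is $\zeta^2=i$, and
\[
4z=\iota(-1)=\iota(\gamma(s)/s)=0.
\]
Thus $z$ is the Bockstein of some $\tilde z\in\pi_{0,-1}(F\w\one/4)$. The image of $\tilde z$ in $\pi_{0,-1}(\one_B/4)$ can be written as $\tau+[t]\cdot\lambda$, where $\tau\in\pi_{0,-1}(\one/4)$ and $\lambda\in\pi_{1,0}(\one/4)$ are defined over $k_0$. Restricting to $t=1$ we get (1). The unit $t$ is the norm of $is$, so $[t]\cdot\lambda$ lifts to $B'_+\w\one/4$. Therefore $\tau$ lifts to $F\w\one/4$ and dies in $S_{B'}^2\w\one/4$. Every quadratic extension is a base change of $f$, which gives (2).
\end{proof}

\begin{dfn}
The identity of the topological Moore spectrum modulo $2$ has order $4$. So the inclusion $\one/2\to\one/4\w\one/2$ has a retraction $\mu$ coming from topology. Let $Z\in\SH(k_0)$ be the cofiber of
\[
\bar\tau\colon S^{0,-1}\w\one/2\xrightarrow{\tau\w\mathrm{id}}\one/4\w\one/2\xrightarrow{\mu}\one/2.
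\]
This is the spectrum $\one/(2,\tau)$ of the introduction. We call $\one\to\one/2\to Z$ the unit.
\end{dfn}

\begin{lem}\label{lem:factor}
For $k\supset k_0$ and quadratic extensions $E,E'$ of $k$, the unit $\one\to S_E^2\w S_{E'}$ factors through the unit of $Z$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:tau}(2), the composition of $\bar\tau$ with $\one/2\to S_E^2\w\one/2$ is zero. So the latter morphism extends to $Z$. Let $E'=k(\sqrt{a'})$. The map $\GW(E')=\pi_{0,0}(E'_+)\to\pi_{0,0}\one=\GW(k)$ is the Scharlau transfer for the trace~\cite[\S 5]{Hoy1}. It takes $\langle\sqrt{a'}\rangle$ to the hyperbolic plane, which equals $2$ because $-1$ is a square. Hence the unit of $S_{E'}$ extends to $\one/2$. The composition $Z\to S_E^2\w\one/2\to S_E^2\w S_{E'}$ is the required morphism.
\end{proof}

\begin{lem}\label{lem:prim}
Let $Y\in\SH(k_0)$ be built from finitely many cells of the form $S^{2l,l}$. Then the Hurewicz map identifies $\pi_{2w,w}(Y\w Z)$ with the equalizer of the two maps
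\[
\MGL_{2w,w}(Y\w Z)\rightrightarrows(\MGL\w\MGL)_{2w,w}(Y\w Z).
\]
\end{lem}
\begin{proof}
By~\cite{V2} the ring $H^{*,*}(k_0,\Z/2)$ is polynomial on a generator of bidegree $(0,1)$. The $\HZ$-linear map $\HZ\w\bar\tau$ is determined by its value on $1$, since $H^{-1,1}(k_0,\Z/2)=0$. By Lemma~\ref{lem:tau}(1) this value is the reduction of a generator of $H^{0,1}(k_0,\Z/4)=\mu_4$. So $\HZ\w\bar\tau$ is multiplication by the polynomial generator, and $\HZ_{*,*}(Z)$ is $\Z/2$ in bidegree $(0,0)$.

The $l$-th slice of $\MGL$ is a finite sum of copies of $\Sigma^{2l,l}\HZ$, and its $l$-th effective cover is $l$-connective~\cite[\S 8]{Hoy2}. It follows that $\MGL_{p,w}(Z)=0$ for $p\neq 2w$. The $\MGL$-module $\MGL^{\w(s+1)}\w Y$ is free on generators of bidegrees $(2l,l)$. Hence
\begin{equation}\label{eq:even}
\pi_{p,w}(\MGL^{\w(s+1)}\w Y\w Z)=0\quad\text{for } p\neq 2w,\ s\geqslant 0.
\end{equation}

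The totalization of $\MGL^{\w(\bullet+1)}\w Y\w Z$ is the $\eta$-completion of $Y\w Z$, as holds for every bounded below spectrum~\cite{Man}. Over a field of characteristic zero and finite $2$-cohomological dimension, the $2$-completion and the $(2,\eta)$-completion of a finite cell spectrum have the same homotopy groups~\cite[Theorem~1]{HKO1}. This applies to $k_0$, and $Y\w Z$ is $2$-complete because it is killed by a power of $2$. Thus the totalization has the same homotopy groups as $Y\w Z$. By~\eqref{eq:even} its spectral sequence in weight $w$ is concentrated in one row, which proves the lemma.
\end{proof}

\section{Forms with a subform of trivial discriminant}\label{sec:a}

\begin{lem}\label{lem:stunted}
Over $k_0$ the composition $S\xrightarrow{\partial}C\to C\w Z$ is zero.
\end{lem}
\begin{proof}
Put $Y=\Sigma^\infty(\PP^n/\PP^{r-1})$. We first show that the unit $S^{2n,n}\to S^{2n,n}\w Z$ lifts along the collapse map $Y\w Z\to S^{2n,n}\w Z$.

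Consider the fundamental class $[\PP^n]\in\MGL_{2n,n}(\PP^n)$. Its two images $\alpha,\alpha'$ in $(\MGL\w\MGL)_{2n,n}(\PP^n)$ are the fundamental classes for the two orientations of $\MGL\w\MGL$. Under Atiyah duality they are the two Thom classes of $-T_{\PP^n}=\Os-\Os(1)^{\oplus N}$. The two Thom classes of $\Os(1)$ differ by a power series with constant term $1$ in $y=c_1(\Os(1))$, where $c_1$ refers to the first orientation. Thom classes are multiplicative, so
\[
\alpha'=g(y)^N\cap\alpha,\qquad g(y)=1+b_1y+b_2y^2+\cdots.
\]
Since $d$ is a power of two dividing $N$, we have $g(y)^N\equiv 1$ modulo $(2,y^d)$. For $l\geqslant d$ the class $y^l\cap\alpha$ comes from $\PP^{n-d}=\PP^{r-1}$. Hence $\alpha-\alpha'$ becomes divisible by $2$ on $Y$. So the image of $[\PP^n]$ in $\MGL_{2n,n}(Y\w Z)$ lies in the equalizer of Lemma~\ref{lem:prim} and defines an element of $\pi_{2n,n}(Y\w Z)$. Its projection to $S^{2n,n}\w Z$ has the same Hurewicz image as the unit. By Lemma~\ref{lem:prim} it equals the unit.

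Now let $J_l$ be the variety of idempotent $l\times l$ matrices of rank one. It is an affine bundle over $\PP^{l-1}$, and we embed it in $J_N$ as the upper left block. Send $(t,\pi)\in\Gm\times J_N$ to the last $j$ columns of $1+(t-1)\pi$, in reverse order. This gives morphisms $\Gm\w(J_N/J_{N-j})\to\St_j$ compatible with the projections. For $j=1$ we obtain an endomorphism of $S^{2N-1,N}$, that is, an element of $\GW(k_0)=\Z$. Its complex realization is the classical reflection map, which has degree $\pm1$~\cite{James}. Thus, up to an isomorphism of the targets, the collapse map $\Gm\w Y\to\Gm\w S^{2n,n}$ factors through $p$. Consequently the unit $S\to S\w Z$ lifts to $\Sigma^\infty\St_d\w Z$, and so dies in $C\w Z$.
\end{proof}

\begin{dfn}
For a regular quadratic form $\phi$ on a vector space $W$ put
\[
\Th(W)=\Sigma^\infty W/(W-0),\quad T_\phi=\Sigma^\infty W/\{\phi\neq0\},\quad M_\phi=\underline{\mathrm{Hom}}(T_\phi,\Th(W)).
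\]
Let $e_\phi\colon\one\to M_\phi$ be adjoint to the quotient map $T_\phi\to\Th(W)$.
\end{dfn}

\begin{lem}\label{lem:euler}
The morphisms $e_\phi$ have the following properties.
\begin{enumerate}
\item The morphism $e_{\phi\perp\psi}$ factors through $e_\phi\w e_\psi$.
\item If $\phi_E$ is hyperbolic of dimension $2j>0$, then $e_\phi$ factors through the unit of $S_E^j$.
\item If $e_q\w\partial=0$, then $\partial\circ x=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\phi$ and $\psi$ be defined on $W$ and $W'$. The inclusions
\[
\{\phi+\psi\neq0\}\subset\{\phi\neq0\}\cup\{\psi\neq0\}\subset(W\oplus W')-0
\]
factor the quotient map as $T_{\phi\perp\psi}\to T_\phi\w T_\psi\to\Th(W)\w\Th(W')$.

(2) By~\eqref{eq:sigma} the obstructions lie in the groups $[\Sigma^s(T_\phi)_E,S^{4j,2j}]$ with $0\leqslant s<j$. Over $E$ write $\phi=\sum u_lv_l$. The map $(u,v)\mapsto(\phi,u)$ makes $\{\phi\neq0\}$ an affine bundle over $\Gm\times(\A^j-0)$. Hence $(T_\phi)_E\cong S^{2,1}\vee S^{2j,j}\vee S^{2j+1,j+1}$. The groups vanish since $S^{4j,2j}$ is $2j$-connective and $s+j<2j$.

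(3) We have $\Sigma^{-1}\Th(V)\cong S$. Let $\epsilon\colon\Sigma^{-1}T_q\to S$ be the desuspended quotient map. By adjunction the assumption gives $\epsilon\w\partial=0$. The spectrum $S$ is invertible, so the transposition of $S\w S$ is multiplication by a unit of $\pi_{0,0}\one$. Thus $\mathrm{id}_S\w(\partial\epsilon)=0$, and $\partial\epsilon=0$. The fiber of $X_+\to\one$ is $\Sigma^{-1}\Sigma^\infty(V/X)$. The restriction of $x$ to it factors through $\epsilon$, because $X\subset\{q\neq0\}$. So $\partial x$ factors through a morphism $\one\to C$, which is zero by connectivity.
\end{proof}

\begin{prop}\label{prop:a}
Theorem~\ref{thm:lower} holds in case (a).
\end{prop}
\begin{proof}
By Proposition~\ref{prop:obs} it suffices to show that $\partial x=0$. If $q$ is isotropic, then $[X_+,S]=0$ by Lemma~\ref{lem:witt}. Otherwise let $E=k(\sqrt a)$. By~\cite[VII.3.1]{Lam}, applied twice, $q$ has a subform $\phi=\langle1,-a\rangle\otimes\langle c_1,c_2\rangle$. Since $N\geqslant 6$, we can write $q=\phi\perp\psi\perp q'$ with $\psi$ binary. Let $E'$ be a quadratic extension splitting $\psi$. By Lemma~\ref{lem:euler}(1) and (2), the morphism $e_q$ factors through the unit of $S_E^2\w S_{E'}$. The field $k$ contains a copy of $k_0$, so $e_q$ factors through the unit of $Z$ by Lemma~\ref{lem:factor}. Lemma~\ref{lem:stunted} now gives $e_q\w\partial=0$, and Lemma~\ref{lem:euler}(3) finishes the proof.
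\end{proof}

\section{The exact value of the span}\label{sec:exact}

For a smooth variety $Y$ of dimension $l$ one has
\[
A_0(Y,K_1)=H^l(Y,\KM_{l+1})=H^{2l+1,l+1}(Y,\Z),\qquad A_0(Y,K_1)/2=H^{2l+1,l+1}(Y,\Z/2).
\]
By Lemma~\ref{lem:witt} the group $A_0(X,K_1)$ vanishes if $q$ is isotropic. Transfer from a quadratic extension shows that it is always killed by $2$. The generator of $H^n(\St_1,\KM_N)$ is the unit $x_1$ on the first coordinate axis, which meets $X$ transversally. So its pullback along $x$ is $\xi(q)$.

The next lemma is close to the triviality criteria of~\cite{AF}. We include the short proof.

\begin{lem}\label{lem:trivial}
If $\xi(q)=0$, then $T_X$ is trivial.
\end{lem}
\begin{proof}
By~\cite{Morel} we have $[X,\St_1]_{\A^1}=H^n(X,\KMW_N)$ and $[X,\Omega(\A^{N+1}-0)]_{\A^1}=H^n(X,\KMW_{N+1})$. Since $N$ is even, the composition $\Omega(\A^{N+1}-0)\to\mathrm{SL}_N\to\St_1$ induces multiplication by $\eta$~\cite[\S 3]{AsF}. The functor $H^n(X,-)$ is right exact, so the cokernel of this multiplication is $H^n(X,\KM_N)$. If $\xi(q)=0$, then $x$ lifts to $\mathrm{SL}_N$ up to $\A^1$-homotopy. The bundle $\mathcal{Q}_1$ is trivial on $\mathrm{SL}_N$, so $T_X$ is trivial by~\cite{AHW}.
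\end{proof}

\begin{lem}\label{lem:conf}
Let $\Delta\colon X\to X\times X$ be the diagonal, and let $U$ be the quotient of $X\times X-\Delta(X)$ by the transposition. Then $A_0(U,K_1)=0$, and $\Delta_*\colon A_0(X,K_1)\to A_0(X\times X,K_1)$ is injective.
\end{lem}
\begin{proof}
The variety $U$ is open in the Hilbert scheme $H$ of length two subschemes of $Q$. This scheme is smooth, projective and birational to the Grassmannian of lines in $\PP^N$. For a smooth projective rational variety the norm $A_0(H,K_1)\to k^\times$ is bijective~\cite[\S 4]{AF}. So every class is supported at any chosen rational point of $H$. The intersection of $Q_\infty$ with a coordinate line at infinity is a rational point of $H-U$. Since $A_0(H,K_1)\to A_0(U,K_1)$ is surjective, the first claim follows.

For every closed point $z\in Q_\infty$ the form $q_{k(z)}$ is isotropic, so $A_0(X_{k(z)},K_1)=0$. Hence $A_0(X\times Q_\infty,K_1)=0$, and the restriction $A_0(X\times Q,K_1)\to A_0(X\times X,K_1)$ is bijective. Pushforward along the proper map $X\times Q\to X$ now gives a left inverse of $\Delta_*$.
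\end{proof}

\begin{lem}\label{lem:sq}
Let $0<m<N$, $l=N-m$ and $y\in H^{2l-1,l}(X,\Z)$. Then $\Sq^{2m}(y)=0$ in $H^{2N-1,N}(X,\Z/2)$.
\end{lem}
\begin{proof}
We use Borel equivariant motivic cohomology modulo $2$ for the group $\mu_2$, acting on $X\times X$ by transposition and trivially on $X$. By~\cite{V1} the module $H^{*,*}_{\mu_2}(X)$ has the basis $u^j,cu^j$, $j\geqslant 0$, over $H^{*,*}(X)$. Here $u$ is the first Chern class of the sign character and $c$ has bidegree $(1,1)$.

View $y$ as a class of bidegree $(2l,l)$ on the simplicial suspension of $X_+$. Pull it back along the first projection and take the multiplicative norm~\cite{BH} along the double cover of the Borel construction of $X\times X$. This gives a class $P\in H^{4l-1,2l}_{\mu_2}(X\times X)$ whose restriction to the diagonal is Voevodsky's total power operation~\cite{BH,V1}:
\[
\Delta^*P=\sum_j\Sq^{2j}(y)\,u^{l-j}+\sum_j\Sq^{2j+1}(y)\,c\,u^{l-j-1}.
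\]
The class $u^{2m-1}P$ has bidegree $(4n+1,2n+1)$. Its restriction to the complement of the diagonal lies in $A_0(U,K_1)/2$, which is zero by Lemma~\ref{lem:conf}. So $u^{2m-1}P=\Delta_*\theta$ for some $\theta\in H^{2n+1,n+1}_{\mu_2}(X)$.

The normal bundle of the diagonal is $T_X$ twisted by the sign character. Its Euler class is $u^n$, as $T_X$ is stably trivial. Hence $u^{2m-1}\Delta^*P=u^n\theta$. Comparing the coefficients of $u^n$ shows that the coefficient of $1$ in $\theta$ is $\Sq^{2m}(y)$. Now forget the action of $\mu_2$. Then $u$ and $c$ become zero, and the equality $u^{2m-1}P=\Delta_*\theta$ becomes $\Delta_*\Sq^{2m}(y)=0$. The left inverse of $\Delta_*$ constructed in Lemma~\ref{lem:conf} gives $\Sq^{2m}(y)=0$.
\end{proof}

\begin{thm}\label{thm:exact}
Let $N=2^\nu b$ with $b\geqslant 3$ odd, and suppose that one of the conditions of Theorem~\ref{thm:lower} holds for $d=2^\nu$. Then $\spn(X)=N-1$ if $\xi(q)=0$, and $\spn(X)=2^\nu-1$ otherwise. If $\xi(q)=0$, then $-a_1\in\Sn(q)$. The converse holds if the norm $A_0(Q,K_1)\to k^\times$ is injective.
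\end{thm}
\begin{proof}
In view of Theorem~\ref{thm:lower} and Lemma~\ref{lem:trivial}, for the first claim it remains to show that $\spn(X)\geqslant d$ implies $\xi(q)=0$. Together with the position vector, $d$ independent vector fields give a morphism $g\colon X\to\St_{d+1}$ lifting $x$. By~\cite{Wil} there are classes $\rho_l\in H^{2l-1,l}(\St_{d+1},\Z)$, $N-d\leqslant l\leqslant N$, such that $\rho_N$ is the pullback of the generator from $\St_1$ and
\[
\Sq^{2j}(\rho_l)=\binom{l-1}{j}\rho_{l+j}\quad\text{for } l+j\leqslant N.
\]
Since $N-d$ is a positive multiple of $2d$, the number $\binom{N-d-1}{d}$ is odd. Thus $\xi(q)\equiv\Sq^{2d}(g^*\rho_{N-d})$ modulo $2$, and this class is zero by Lemma~\ref{lem:sq}. As $A_0(X,K_1)$ is killed by $2$, we get $\xi(q)=0$.

The group $A_0(X,K_1)$ is the cokernel of $A_0(Q_\infty,K_1)\to A_0(Q,K_1)$. The image of the norm $A_0(Q_\infty,K_1)\to k^\times$ is $\Sn(q)$, see~\cite[\S 2]{AF}. So the norm induces a homomorphism $A_0(X,K_1)\to k^\times/\Sn(q)$, which is injective if the norm on $A_0(Q,K_1)$ is. It takes $\xi(q)$ to the norm of $x_1$ in $k[x_1]/(a_1x_1^2-1)$, that is, to $-a_1^{-1}$.
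\end{proof}

\begin{cor}\label{cor:level}
In the setting of Theorem~\ref{thm:exact} suppose that $q$ is anisotropic. Then the quadric $q=t$ over $k(t)$ has span $2^\nu-1$.
\end{cor}
\begin{proof}
The form $t^{-1}q$ over $k(t)$ satisfies the assumptions of the theorem. Since $q$ is anisotropic, all nonzero values of $t^{-1}q$ have odd $t$-adic valuation. Hence the elements of $\Sn(t^{-1}q)$ have even valuation, and $-a_1t^{-1}$ is not among them.
\end{proof}

\end{document}
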